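\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bbf{\mathbb{F}}
\def\mcd{\mathcal{D}}
\def\mcf{\mathcal{F}}
\def\mct{\mathcal{T}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Orbits on an orthogonal triple flag variety]{A short proof of the orbit decomposition of an orthogonal triple flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be the stabilizer of a maximal isotropic subspace in the split group $G=\SO_{2n+1}$ over a field of characteristic not $2$, and let $B$ be a Borel subgroup. Matsuki classified the $G$-orbits on $G/P\times G/P\times G/P$ and $G/P\times G/P\times G/B$ and counted their points over finite fields. We give a short proof of these results. We fix the third isotropic subspace $V$ and divide by the unipotent radical of its stabilizer. What remains of the other two is a pair of subspaces of $V$, together with a vector and a bivector in the quotient by their sum.
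\end{abstract}

\maketitle

\section{Introduction}

Let a reductive group over an infinite field act diagonally on a product of its flag varieties. The product is of finite type if there are finitely many orbits. Magyar, Weyman and Zelevinsky found all such products, and their orbits, for the general linear and symplectic groups (\cite{MWZ1}, \cite{MWZ2}). In \cite{M1}, Matsuki determined the orbits for an orthogonal example in Littelmann's list \cite{L}. He went on to classify the orthogonal products of finite type in \cite{M2} and \cite{M3}. The subject of this paper is the example of \cite{M1}.

Fix a field $\bbf$, finite or infinite, with ${\rm char}\,\bbf\ne 2$. Give $\bbf^{2n+1}$ the symmetric form $(e_i,e_j)=\delta_{i+j,2n+2}$ and let $G$ be its special orthogonal group. Write $M$ for the set of $n$-dimensional isotropic subspaces, and $M_0$ for the set of full flags $V_1\subset\cdots\subset V_n$ with $V_n\in M$. Both are homogeneous under $G$ by Witt's theorem. We will determine the $G$-orbits on
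$$\mct=M\times M\times M\quad\mbox{and}\quad \mct_0=M\times M\times M_0.$$

The proof in \cite{M1} fixes the first two subspaces. It normalizes the third subspace and its flag by matrix computations in nested parabolic subgroups, and then solves four orbit problems on the flag variety of a general linear group. We fix the third subspace $V$ instead. The unipotent radical of its stabilizer is a group $N(V)=V\times\Lambda^2V$, and its orbits on $M$ are the quotient \emph{groups} $N(V/K)$. So two points of $M$ have a difference, which lies in $N(V/(K_++K_-))$. This is the only reduction we need (Proposition \ref{reduction}). The orbits on $\mct$ can then be read off, and those on $\mct_0$ come from three short eliminations with triangular matrices. We use only textbook facts on classical groups.

\begin{remark} (i) The classifications below and the use of words are due to Matsuki. So are the point counts, which for $\mct_0$ we obtain as a single formula. References to statements in \cite{M1} follow the arXiv version of November 2010.

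(ii) In even dimension, it is classical to describe a maximal isotropic subspace by a subspace and an alternating form (see \cite{Co}). He, Nishiyama, Ochiai and Oshima \cite{HNOO} parametrized orbits on complex double flag varieties by double cosets in unipotent groups. Our reduction is of this kind, with the feature that the double cosets form a group. For products of two cominuscule varieties, Achinger and Perrin \cite{AP} use a reduction which fixes the first two points.

(iii) The normal forms in Lemma \ref{pairs} and Lemma \ref{bivector} are known (see \cite{S} for the first and \cite{Ch}, \cite{Sz} for the second). Lemma \ref{vector} adapts the classification of two flags and a vector (\cite{MWZ1}, \cite{T}). Its nondegenerate case corresponds to \cite[Theorem 1.14]{M1}, which Henderson and Trapa \cite{HT} restated in terms of lower sets. We prove all three lemmas.
\end{remark}

\subsection{$G$-orbits on $\mct$}

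The invariants of $t=(U_+,U_-,V)\in\mct$ are
\begin{gather*}
a=\dim(U_+\cap U_-\cap V),\qquad b=\dim(U_+\cap U_-)-a,\qquad c_\pm=\dim(U_\pm\cap V)-a,\\
c_0=n-a-b-c_+-c_-,\qquad \varepsilon=\dim(U_++U_-+V)+a-2n.
\end{gather*}
Let $Q_{2k}$ be the stabilizer of a nonzero vector in $\Sp_{2k}(\bbf)$. Define subgroups $H_{c_0}^\varepsilon$ of $\GL_{c_0}(\bbf)$ by
$$H_{2k}^0=\Sp_{2k}(\bbf),\qquad H_{2k}^1=Q_{2k}\ \ (k>0),\qquad H_{2k+1}^1=1\times\Sp_{2k}(\bbf).$$
Over the field $\bbf_r$ with $r$ elements, the usual order formulas show that their indices $\psi_{c_0}^\varepsilon$ are
$$\psi_{2k}^0=\psi_{2k-1}^1=r^{k(k-1)}\prod_{i=1}^k(r^{2i-1}-1),\qquad \psi_{2k}^1=(r^{2k}-1)\psi_{2k}^0.$$
Put $[r]_m=\prod_{i=1}^m(r^i-1)/(r-1)$, the number of full flags in $\bbf_r^m$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{M1}}]\label{thT}
{\rm (i)} Two elements of $\mct$ lie in the same $G$-orbit if and only if they have the same invariants. The values which occur are the nonnegative integers $a,b,c_+,c_-,c_0$ with sum $n$ and $\varepsilon\in\{0,1\}$, subject to $\varepsilon=0$ for $c_0=0$ and $\varepsilon=1$ for odd $c_0$.

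{\rm (ii)} Over $\bbf_r$,
$$|Gt|=|M|\,\frac{r^{(n-a)(n-a+1)/2}\,[r]_n}{[r]_a[r]_b[r]_{c_+}[r]_{c_-}[r]_{c_0}}\,\psi_{c_0}^\varepsilon.$$
\end{theorem}

\subsection{$G$-orbits on $\mct_0$}

The orbits on $\mct_0$ lying over $Gt$ correspond to the orbits of the stabilizer $R(t)$ on the full flags in $V$. Choose a decomposition $V=V_{(\alpha)}\oplus V_{(+)}\oplus V_{(-)}\oplus V_{(0)}\oplus V_{(\beta)}$ with
$$V\cap U_\pm=V_{(\alpha)}\oplus V_{(\pm)},\qquad V\cap(U_+\cap U_-)^\perp=V_{(\alpha)}\oplus V_{(+)}\oplus V_{(-)}\oplus V_{(0)},$$
and group the summands into four blocks
$$Z_1=V_{(\alpha)},\quad Z_2=V_{(+)}\oplus V_{(-)},\quad Z_3=V_{(0)},\quad Z_4=V_{(\beta)}.$$
Call a full flag $\mcf=(V_i)$ in $V$ \emph{split} if $V_i=\bigoplus_k(V_i\cap Z_k)$ for all $i$. For such a flag, let $\kappa(i)$ be the index $k$ with $V_i\cap Z_k\ne V_{i-1}\cap Z_k$, and let $\ell(\mcf)$ be the number of pairs $i>j$ with $\kappa(i)<\kappa(j)$. Fix full flags in $Z_1$ and $Z_4$. A split flag which induces these two flags is called \emph{standard}.

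\begin{theorem}[{\cite[Proposition 1.7 and Theorem 1.8]{M1}}]\label{thS}
{\rm (i)} The image of $R(t)$ in $\GL(V)$ consists of all block upper triangular maps with diagonal part in $\GL(Z_1)\times L\times\GL(Z_4)$. Here
$$L=\GL(V_{(+)})\times\GL(V_{(-)})\times H,$$
and $H\subset\GL(V_{(0)})$ equals $H_{c_0}^\varepsilon$ in a suitable basis.

{\rm (ii)} Every $R(t)$-orbit of full flags in $V$ contains standard flags, and these form one $L$-orbit.

{\rm (iii)} Over $\bbf_r$, a standard flag $\mcf$ satisfies $|R(t)\mcf|=[r]_a[r]_b\,r^{\ell(\mcf)}|L\mcf|$.
\end{theorem}

\subsection{Words and the number of orbits}

A \emph{word} is a string of length $n$ made of
\begin{itemize}
\item the symbols $\alpha,\beta,+,-$;
\item pairs of equal small letters ${\rm a},{\rm b},\ldots$ and pairs of equal capitals ${\rm A},{\rm B},\ldots$;
\item the symbols X and Y, with as many X's as Y's or one more.
\end{itemize}
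Only the positions of a pair and its kind, small or capital, matter. The symbols X and Y do not count as capitals. The next theorem lists the orbits on $\mct_0$ (cf.\ \cite[Sections 1.3 and 1.4]{M1}). Its proof does not use Theorem \ref{thS}.

\begin{theorem}\label{thW}
{\rm (i)} The $G$-orbits on $\mct_0$ are in bijection with the words $w$. A representative $t_w$ is given by \eqref{rep}. For this orbit, $a$ and $b$ are the numbers of $\alpha$'s and $\beta$'s, $c_\pm$ is the number of signs $\pm$ plus the number of small pairs, and $\varepsilon=1$ exactly when {\rm X} occurs.

{\rm (ii)} Let $\rho$ be the total number of small pairs, capital pairs, {\rm X}'s and {\rm Y}'s in $w$. Over $\bbf_r$,
$$|Gt_w|=|M_0|\,(r-1)^\rho r^e,\qquad e=\frac{(n-a)(n-a+1)}{2}-c_+c_-+p+q+d,$$
where $p$, $q$ and $d$ are read off from $w$ by \eqref{defp}, \eqref{defq} and \eqref{defd}.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.19]{M1}}]\label{count}
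We have
$$|G\backslash\mct_0|=\sum_{j+2k+l=n}\frac{4^j\,n!}{j!\,k!\,\lfloor l/2\rfloor!\,\lceil l/2\rceil!}.$$
The $\GL_n(\bbf)$-orbits on $M_0$ correspond to the words without $\alpha$ and $\beta$. Their number is the same sum with $2^j$ in place of $4^j$.
\end{corollary}

\begin{example}
For $n=1,2,3,4$ there are $5,28,169,1082$ orbits on $\mct_0$. The words for $n=2$ have the following exponents.
$$\begin{array}{c|c|c|c}
e & \rho=0 & \rho=1 & \rho=2\\ \hline
0 & \alpha\alpha & & \\
1 & \alpha{\pm},\ \alpha\beta & \alpha{\rm X} & \\
2 & {\pm}\alpha,\ \beta\alpha & {\rm X}\alpha & \\
3 & {+}{+},\ {+}{-},\ {-}{+},\ {-}{-},\ {\pm}\beta,\ \beta\beta & {\rm aa},\ {\rm AA},\ {\pm}{\rm X},\ {\rm X}\beta & {\rm XY}\\
4 & \beta{\pm} & {\rm X}{\pm},\ \beta{\rm X} & {\rm YX}
\end{array}$$
The $28$ terms $(r-1)^\rho r^e$ add up to $(1+r+r^2+r^3)^2=|M|^2$, as they must. Our X marks the coordinates of a vector, while in \cite{M1} it marks those of a linear form. Thus our open orbit YX is called XY there.
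\end{example}

\subsection{The even orthogonal group}

Let $M'\subset M$ and $M'_0\subset M_0$ consist of the subspaces and flags in $e_{n+1}^\perp$. The split group ${\rm O}_{2n}(\bbf)$ acts on them.

\begin{theorem}[{cf.\ \cite[Section 1.5]{M1}}]\label{thE}
Theorems \ref{thT}, \ref{thS} and \ref{thW} hold for ${\rm O}_{2n}(\bbf)$, $M'$ and $M'_0$ with two changes. Only the invariants with $\varepsilon=0$ and the words without {\rm X} and {\rm Y} occur, and $(n-a)(n-a+1)/2$ becomes $(n-a)(n-a-1)/2$. Each orbit is the union of two $\SO_{2n}(\bbf)$-orbits.
\end{theorem}

\section{Orbits on $M$ and $M\times M$}

\subsection{Preliminaries}

For a finite-dimensional vector space $W$, identify $\Lambda^2W$ with the space of linear maps $\omega:W^*\to W$ such that $\xi(\omega\xi)=0$ for all $\xi$, by $(u\wedge v)\xi=\xi(u)v-\xi(v)u$. Let $N(W)$ be the group $W\times\Lambda^2W$ with the product
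$$(v,\omega)(v',\omega')=(v+v',\ \omega+\omega'+\tfrac12\,v\wedge v').$$
For a subspace $K$ of $W$, the natural homomorphism $N(W)\to N(W/K)$ is onto, and its kernel is $K\times(K\wedge W)$. We identify $(W/K)^*$ with the annihilator $\Ann K\subset W^*$.

From now on $V=\bbf e_1\oplus\cdots\oplus\bbf e_n$. Write $\bbf^{2n+1}=V\oplus\bbf\oplus V^*$, so that the vector $(x,z,\xi)$ has norm $2\xi(x)+z^2$. In these coordinates the Levi decomposition of the stabilizer of $V$ is $P=\GL(V)\ltimes N(V)$, where
\begin{align*}
g\,(x,z,\xi)&=(gx,\ z,\ \xi\circ g^{-1}),\\
(v,\omega)(x,z,\xi)&=(x-zv+\omega\xi-\tfrac12\xi(v)v,\ z+\xi(v),\ \xi).
\end{align*}
Note that $N(V)$ fixes $V$ pointwise.

For a subspace $K$ of $V$, put $U_K=K\oplus0\oplus\Ann K\in M$. Applying to $U_K$ any lift of $\nu=(v,\omega)\in N(V/K)$ to $N(V)$, we get
\begin{equation}\label{graph}
U(K,\nu)=\{(x,\xi(v),\xi)\mid \xi\in\Ann K,\ \ x+K=\omega\xi-\tfrac12\xi(v)v\}.
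\end{equation}
In particular $N(V)$ acts on these subspaces by left multiplication on $\nu$.

\begin{lemma}\label{one}
Every $U\in M$ equals $U(K,\nu)$ for exactly one pair $(K,\nu)$, and $K=U\cap V$.
\end{lemma}

\begin{proof}
By \eqref{graph} we must take $K=U\cap V$. An isotropic vector $(x,z,0)$ has $z=0$, so the projection $U\to V^*$ has kernel $K$. Its image annihilates $K$, and so equals $\Ann K$ by dimension. Thus $U/K$ is the graph of a linear map $(V/K)^*\to(V/K)\oplus\bbf$. Such a map has a unique expression
$$\xi\mapsto(\omega\xi-\tfrac12\xi(v)v,\ \xi(v))$$
with $v\in V/K$ and $\omega$ linear. The vectors of $U$ over $\xi$ have norm $2\xi(\omega\xi)$. Hence $\omega\in\Lambda^2(V/K)$.
\end{proof}

\subsection{Reduction}

Let $\mcd$ be the set of quadruples $(K_+,K_-,v,\omega)$, where $K_\pm$ are subspaces of $V$ and
$$(v,\omega)\in N(W),\qquad W=V/(K_++K_-).$$
For $U_\pm=U(K_\pm,\nu_\pm)$, let $\bar\nu_\pm$ be the image of $\nu_\pm$ in $N(W)$, and put
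$$\Phi(U_+,U_-)=(K_+,K_-,\bar\nu_+^{-1}\bar\nu_-)\in\mcd.$$

\begin{proposition}\label{reduction}
The map $\Phi:M\times M\to\mcd$ is onto and $\GL(V)$-equivariant, and its fibers are the $N(V)$-orbits. Over $\bbf_r$, the fiber through $(U_+,U_-)$ has $r^{(n-a)(n-a+1)/2-c_+c_-}$ elements.
\end{proposition}

\begin{proof}
By construction $\Phi$ is onto, equivariant and constant on $N(V)$-orbits. Use $N(V)$ to make $\nu_+=1$. The points of a fiber with $\nu_+=1$ are those for which $\nu_-$ lies in a given coset of the kernel of $N(V/K_-)\to N(W)$. The stabilizer $K_+\times(K_+\wedge V)$ of $\nu_+$ maps onto this kernel. So the fiber is one orbit.

Its size is $|N(V/K_+)|\,|N(V/K_-)|/|N(W)|$. The three spaces have dimensions $n-a-c_+$, $n-a-c_-$ and $n-a-c_+-c_-$, and $|N(\bbf_r^m)|=r^{m(m+1)/2}$. This gives the formula.
\end{proof}

Let $\mcf_0$ be the coordinate flag in $V$, and $B_n\subset\GL(V)$ the upper triangular group. The stabilizer of $\mcf_0$ in $G$ is $B_n\ltimes N(V)$. Therefore
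\begin{equation}\label{main}
G\backslash\mct\cong\GL(V)\backslash\mcd\qquad\mbox{and}\qquad G\backslash\mct_0\cong B_n\backslash\mcd.
\end{equation}
The size of a $G$-orbit is the product of $|M|$ or $|M_0|$, the size of a fiber of $\Phi$, and the size of the corresponding orbit in $\mcd$.

The invariants $a$ and $c_\pm$ are given by the dimensions of $K_+\cap K_-$ and $K_\pm$. The others are found as follows.

\begin{lemma}\label{invariants}
Let $\Phi(U_+,U_-)=(K_+,K_-,v,\omega)$ and $C=\im\omega+\bbf v\subset W$. Then the preimage $\widetilde C$ of $C$ in $V$ is $V\cap(U_+\cap U_-)^\perp$. Moreover $b=\dim W/C$, $c_0=\dim C$, and $\varepsilon$ is $0$ or $1$ according as $v=0$ or $v\ne0$.
\end{lemma}

\begin{proof}
We may take $U_+=U_{K_+}$ and $U_-=(\tilde v,\tilde\omega)U_{K_-}$ with a lift $(\tilde v,\tilde\omega)$ of $(v,\omega)$. The projection $U_+\cap U_-\to V^*$ has kernel $K_+\cap K_-$. By \eqref{graph}, its image is
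$$\{\xi\in W^*\mid \xi(v)=0,\ \omega\xi=0\}=\Ann C.$$
This proves the assertions on $\widetilde C$, $b$ and $c_0$.

The space $(U_++U_-+V)/V\subset\bbf\oplus V^*$ is spanned by the $(0,\xi)$ with $\xi\in\Ann K_+$ and the $(\xi(\tilde v),\xi)$ with $\xi\in\Ann K_-$. Its projection to $V^*$ has rank $n-a$ and kernel $\{(\xi(v),0)\mid\xi\in W^*\}$. So $\varepsilon$ is the dimension of this kernel.
\end{proof}

\subsection{Proof of Theorem \ref{thT} and Theorem \ref{thS}}

\begin{proof}[Proof of Theorem \ref{thT}]
(i) The pair $(K_+,K_-)$ is determined up to $\GL(V)$ by $a,c_+,c_-$, and its stabilizer induces all of $\GL(W)$. A bivector $\omega$ is nondegenerate as an element of $\Lambda^2(\im\omega)$, and any nonzero vector of a symplectic space belongs to a symplectic basis. Hence $W$ has a basis in which
$$\omega=f_1\wedge f_2+\cdots+f_{2k-1}\wedge f_{2k},\qquad v=0,\quad v=f_1\ (k>0)\quad\mbox{or}\quad v=f_{2k+1}.$$
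By Lemma \ref{invariants}, the three cases have $(c_0,\varepsilon)=(2k,0)$, $(2k,1)$ and $(2k+1,1)$. Now apply \eqref{main}.

(ii) The normal forms show that $(v,\omega)\in N(C)$, and that its stabilizer $H$ in $\GL(C)$ is $H_{c_0}^\varepsilon$. To choose a point of the orbit in $\mcd$, first choose the chain
$$K_+\cap K_-\subset K_+\subset K_++K_-\subset\widetilde C\subset V,$$
in $[r]_n/([r]_a[r]_{c_+}[r]_{c_-}[r]_{c_0}[r]_b)$ ways. Then there are $r^{c_+c_-}$ choices for $K_-$ and $\psi_{c_0}^\varepsilon$ for $(v,\omega)$. Multiply by $|M|$ and by the size of the fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}]
(i) By Proposition \ref{reduction}, an element of $\GL(V)$ comes from $R(t)$ if and only if it fixes $\Phi(U_+,U_-)$. This means that it preserves $K_+$, $K_-$ and $\widetilde C$, and acts on $C\cong V_{(0)}$ by an element of $H$.

(ii) Let $\Gamma$ be the group of block unitriangular maps, and put $Z_{\le k}=Z_1\oplus\cdots\oplus Z_k$. A full flag $(V_i)$ and the flag $(Z_{\le k})$, like any two flags, are spanned by subsets of a common basis. The map sending each basis vector to its last nonzero block component lies in $\Gamma$ and makes $(V_i)$ split. On the other hand, $\Gamma$ does not change the projections of the $V_i\cap Z_{\le k}$ to $Z_k$, and these determine a split flag. So every $\Gamma$-orbit contains exactly one split flag.

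By (i), the split flags in an $R(t)$-orbit therefore form one orbit of $\GL(Z_1)\times L\times\GL(Z_4)$. The two outer factors change only the flags induced in $Z_1$ and $Z_4$, and are transitive on them. This proves (ii).

(iii) It follows that $R(t)\mcf$ contains $[r]_a[r]_b|L\mcf|$ split flags, all with the same $\kappa$. For one of them, choose $u_i\in Z_{\kappa(i)}$ with $V_i=V_{i-1}\oplus\bbf u_i$. In this basis the free matrix entries of $\Gamma$ are the $(i,j)$ with $\kappa(i)<\kappa(j)$. The flag is fixed exactly when those with $i>j$ vanish. So its $\Gamma$-orbit has $r^{\ell(\mcf)}$ elements.
\end{proof}

\begin{remark}
In \cite{M1}, the role of $L$ is played by a subgroup $L_V=L_+\times(L_V\cap L_0)\times L_-$ of $R(t)$, which is block diagonal on $V$ and trivial on $Z_1\oplus Z_4$. Its factors $L_\pm$ give $\GL(V_{(\pm)})$. Its middle factor is the stabilizer in $\SO(\Sigma^\perp/\Sigma)$ of the triple induced by $t$, where $\Sigma$ is the sum of the three pairwise intersections. Every element of $R(t)$ induces an element of this stabilizer, so the middle factor gives all of $H$. Thus $L_V$ acts on $V$ as $L$.
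\end{remark}

\section{Orbits of the triangular group}

We now find the $B_n$-orbits on $\mcd$ by normalizing $(K_+,K_-)$, $\omega$ and $v$ in turn. Call a basis \emph{adapted} if it spans the coordinate flag. All cardinalities of orbits refer to $\bbf=\bbf_r$.

\subsection{Orbits on pairs of subspaces}

A \emph{pattern} is a string $\pi=\pi_1\cdots\pi_n$ made of $\alpha,+,-,\circ$ and small pairs. Given a basis $u_1,\ldots,u_n$ of $V$, define
\begin{align*}
K_+(\pi)&=\langle u_i\mid\pi_i=\alpha\mbox{ or }{+}\rangle+\langle u_j\mid i<j\mbox{ is a small pair}\rangle,\\
K_-(\pi)&=\langle u_i\mid\pi_i=\alpha\mbox{ or }{-}\rangle+\langle u_i+u_j\mid i<j\mbox{ is a small pair}\rangle.
\end{align*}
Their intersection is spanned by the $u_i$ with $\pi_i=\alpha$, and their sum by the $u_i$ with $\pi_i\ne\circ$.

Let $\pi^{<j}$ be the string $\pi_1\cdots\pi_{j-1}$ with each unpaired small letter replaced by $\circ$. Put
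\begin{equation}\label{defp}
p=p_1+\cdots+p_n,
\end{equation}
where $p_j$ counts the following objects in $\pi^{<j}$:
\begin{itemize}
\item if $\pi_j=\pm$, the signs $\mp$, the $\circ$'s and the small pairs;
\item if $\pi_j=\alpha$, the entries other than $\alpha$;
\item if $i<j$ is a small pair, the entries other than $\alpha$, and once more the $\circ$'s to the left of $i$.
\end{itemize}
In the remaining cases $p_j=0$.

\begin{lemma}\label{pairs}
Every pair $(K_+,K_-)$ of subspaces of $V$ equals $(K_+(\pi),K_-(\pi))$ in some adapted basis, for a unique pattern $\pi$. If $\pi$ has $s$ small pairs, then the $B_n$-orbit of the pair has $(r-1)^sr^p$ elements.
\end{lemma}

\begin{proof}
Put $V'=\langle e_1,\ldots,e_{n-1}\rangle$ and $K'_\pm=K_\pm\cap V'$. By induction $(K'_+,K'_-)$ has a unique pattern $\pi'$, in an adapted basis $u_1,\ldots,u_{n-1}$. We extend both, and count the pairs $(K_+,K_-)$ which give each extension of $\pi'$ for fixed $K'_\pm$.

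If both subspaces lie in $V'$, append $\circ$ and take $u_n=e_n$.

If only one of them, $K_\pm$, is not contained in $V'$, append $\pm$ and take $u_n\in K_\pm\cap(e_n+V')$. There are $|V'/K'_\pm|$ such pairs.

If neither lies in $V'$, take $x_\pm\in K_\pm\cap(e_n+V')$. These vectors are unique modulo $K'_\pm$, so $x_--x_+$ has a well-defined class $\delta\in V'/(K'_++K'_-)$. Each class arises from $|V'/(K'_+\cap K'_-)|$ pairs. Choose $x_\pm$ so that $x_--x_+$ involves only the $u_i$ with $\pi'_i=\circ$, and take $u_n=x_+$. If $\delta=0$, append $\alpha$. Otherwise let $i$ be the largest index involved, replace $u_i$ by $x_--x_+$, and make $i<n$ a small pair. This does not affect the description of $K'_\pm$. The index $i$ arises from $(r-1)r^h$ classes $\delta$, where $h$ is the number of $\circ$'s to its left.

The case we are in is independent of all choices. So is $i$, being the least index for which $\delta$ lies in the image of $\langle e_1,\ldots,e_i\rangle$. A pair $(K_+(\pi),K_-(\pi))$ in any adapted basis has $\pi'=\pi^{<n}$, and the procedure returns $\pi$. This proves uniqueness. The number of extensions is $r^{p_n}$, times $r-1$ if a small pair is formed, which gives the count.
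\end{proof}

\subsection{Orbits on bivectors}

Let $W$ have a basis $f_1,\ldots,f_m$, with coordinate flag $(W_i)$ and triangular group $B_m$. A \emph{matching} $\mu$ is a set of disjoint pairs $i<j$ in $\{1,\ldots,m\}$. Write $i^*$ for the partner of $i$, and $i^*=0$ if there is none. Put $\omega_\mu=\sum_{i<i^*}f_i\wedge f_{i^*}$ and
\begin{equation}\label{defq}
q=\sum_{i<i^*}(i+i^*-3)-\#\{(i,j)\mid i<j<i^*<j^*\}-2\,\#\{(i,j)\mid i<j<j^*<i^*\}.
\end{equation}

\begin{lemma}\label{bivector}
Every $B_m$-orbit on $\Lambda^2W$ contains exactly one $\omega_\mu$. If $\mu$ has $k$ pairs, then the orbit has $(r-1)^kr^q$ elements.
\end{lemma}

\begin{proof}
For $\omega\ne0$, take the least $j$ with $\omega\in\Lambda^2W_j$. Then $\omega\in x\wedge f_j+\Lambda^2W_{j-1}$ for a unique nonzero $x\in W_{j-1}$, say $x\in W_i\setminus W_{i-1}$. Put $W'=\langle f_l\mid l<j,\ l\ne i\rangle$. Since $W_{j-1}=\bbf x\oplus W'$, there is a unique expression
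$$\omega=x\wedge(f_j+y)+\omega',\qquad y\in W',\ \omega'\in\Lambda^2W'.$$
Take $x$ and $f_j+y$ as the $i$-th and $j$-th basis vectors and apply induction to $\omega'$. We obtain an adapted basis in which $\omega$ is some $\omega_\mu$.

For uniqueness, put $\Omega_0=W$ and $\Omega_h=\omega(\Ann W_{h-1})$ for $1\le h\le m$. When $\omega=\omega_\mu$, we have
\begin{equation}\label{stable}
W_g\cap\Omega_h=\langle f_l\mid l\le g,\ l^*\ge h\rangle\qquad(0\le g,h\le m).
\end{equation}
The dimensions of these spaces are constant on orbits, and they determine $\mu$.

Given $\mu$, the pair $i<j$ above is the one with the largest $j$. There are $(r-1)r^{i-1}$ choices for $x$ and $r^{j-2}$ for $y$. When the basis of $W'$ is renumbered, each matched index between $i$ and $j$ drops by one. A pair crossing $i<j$ has one such index, and a pair nested in it has two. The count follows by induction.
\end{proof}

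\subsection{Orbits on vectors}

Let $B_\mu$ be the stabilizer of $\omega_\mu$ in $B_m$. Define a partial order on $\{1,\ldots,m\}$ by
$$i\preceq j\iff i\le j\ \mbox{ and }\ i^*\ge j^*.$$
Two partners are always comparable. For an antichain $X$, possibly empty, let $D$ be the lower set which it generates, and put $v_X=\sum_{j\in X}f_j$ and
\begin{equation}\label{defd}
d=|D|-|X|.
\end{equation}

\begin{lemma}\label{vector}
Every $B_\mu$-orbit on $W$ contains exactly one $v_X$. This orbit has $(r-1)^{|X|}r^d$ elements.
\end{lemma}

\begin{proof}
Let $O_X$ be the set of $v=\sum_{i\in D}v_if_i$ with $v_j\ne0$ for all $j\in X$. These are the vectors whose support generates the lower set $D$. So the sets $O_X$ partition $W$, and they have the stated sizes. By \eqref{stable}, $B_\mu$ preserves $\langle f_i\mid i\preceq j\rangle=W_j\cap\Omega_{j^*}$ for every $j$. Hence it preserves the span of every lower set, and so every $O_X$. It remains to move a given $v\in O_X$ to $v_X$.

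Let $i\prec j$ and $\lambda\in\bbf$. If $j^*$ is $0$ or $i$, then the substitution $f_j\mapsto f_j+\lambda f_i$ lies in $B_\mu$. Otherwise $i,j,i^*,j^*$ are distinct and $0<j^*<i^*$, and the substitution
$$f_j\mapsto f_j+\lambda f_i,\qquad f_{i^*}\mapsto f_{i^*}\pm\lambda f_{j^*}$$
lies in $B_\mu$, with the sign for which the two new terms $f_i\wedge f_{j^*}$ cancel. So if $v_j\ne0$, we can make $v_i=0$ while changing no other coordinate except possibly $v_{j^*}$.

Let $Y$ be the set of partners of elements of $X$. It is disjoint from the antichain $X$. First clear each $v_i$ with $i\in D\setminus(X\cup Y)$, using some $j\in X$ above $i$. The other coordinates affected all lie in $Y$. Next let $i=j^*\in D\cap Y$ with $j\in X$. Since $i$ and $j$ are comparable and $j$ is maximal in $D$, we have $i\prec j$. So $v_i$ can be cleared with no other change. Finally make $v_j=1$ for each $j\in X$ by rescaling $f_j$, and rescaling $f_{j^*}$ inversely if $j^*\ne0$.
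\end{proof}

\subsection{Proof of Theorem \ref{thW} and Corollary \ref{count}}

\begin{proof}[Proof of Theorem \ref{thW}]
By Lemma \ref{pairs}, we may take $K_\pm=K_\pm(\pi)$ in the basis $e_1,\ldots,e_n$. Let $f_1,\ldots,f_m$ be the $e_i$ with $\pi_i=\circ$, in their order, and identify $W$ with their span. The stabilizer of $(K_+,K_-)$ in $B_n$ acts on $W$ by triangular matrices. It induces all of $B_m$, because an element of $B_m$ can be extended by the identity on the other $e_i$. By Lemmas \ref{bivector} and \ref{vector}, the $B_n$-orbits on $\mcd$ thus correspond to the triples $(\pi,\mu,X)$.

Turn such a triple into a word by filling in the $\circ$'s of $\pi$. Write X at the elements of $X$, Y at their partners, capitals at the other pairs of $\mu$, and $\beta$ elsewhere. A set $\{j_1<\cdots<j_s\}$ is an antichain exactly when
$$0\le j_1^*<\cdots<j_s^*.$$
So only the leftmost X can lack a partner, and the triple is recovered by matching the $h$-th X from the right with the $h$-th Y from the right. This rule produces a triple from every word, and we have a bijection. By \eqref{main}, the elements
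\begin{equation}\label{rep}
t_w=\bigl(U_{K_+(\pi)},\ (v_X,\omega_\mu)\,U_{K_-(\pi)},\ \mcf_0\bigr)
\end{equation}
represent the $G$-orbits on $\mct_0$. Their invariants are given by Lemma \ref{invariants}, since the codimension of $\im\omega_\mu+\bbf v_X$ in $W$ is the number of $\beta$'s. This proves (i).

For (ii), multiply $|M_0|$, the size of the fiber in Proposition \ref{reduction}, and the three orbit sizes in Lemmas \ref{pairs}, \ref{bivector} and \ref{vector}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Consider the words with $j$ symbols from $\{\alpha,\beta,+,-\}$, with $k$ pairs, and with $l$ symbols X or Y. Exactly $\lceil l/2\rceil$ of the last are X's. A set of $2k$ positions can be divided into small and capital pairs in $(2k)!/k!$ ways. This gives the summand.

By Lemma \ref{one} with $K=0$, the pairs with $U_+\cap U_-=0$ form one $G$-orbit, with stabilizer $\GL_n(\bbf)$. So the $\GL_n(\bbf)$-orbits on $M_0$ correspond to the $G$-orbits on $\mct_0$ with $a=b=0$.
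\end{proof}

\begin{remark}
The four auxiliary classifications in \cite[Section 1.3]{M1} also follow. For a subgroup $H$ of $\GL_n(\bbf)$, the $H$-orbits on full flags correspond to the $B_n$-orbits on $\GL_n(\bbf)/H$. For $H=\GL_{c_+}(\bbf)\times\GL_{c_-}(\bbf)$ this space is an orbit in $\mcd$ with $a=b=c_0=0$, and we get words in signs and small pairs. For $H=H_n^\varepsilon$ it is an orbit with $c_0=n$, and we get words in capital pairs, X and Y.
\end{remark}

\subsection{Proof of Theorem \ref{thE}}

The group ${\rm O}_{2n}(\bbf)$ is transitive on $M'$ and $M'_0$. The stabilizer of $V$ is $\GL(V)\ltimes\Lambda^2V$, acting as in Section 2.1 with $z=0$ and $v=0$. By \eqref{graph}, $U(K,(v,\omega))$ lies in $M'$ exactly when $v=0$. So the proofs above apply with each $N(W)$ replaced by its subgroup $\Lambda^2W$, and with $X$ empty. Since $|\Lambda^2\bbf_r^m|=r^{m(m-1)/2}$, a fiber of $\Phi$ now has $r^{(n-a)(n-a-1)/2-c_+c_-}$ elements. Finally, the stabilizer of $V$ lies in $\SO_{2n}(\bbf)$, so every orbit splits into two. \hfill$\square$

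\end{document}
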